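\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\bt}{\mathbin{\overline{\otimes}}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\VN}{\mathrm{VN}}

\begin{document}

\title{Amplification of Completely Bounded Operators:\\
Property $S_\sigma$ and Automatic Normality}
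\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\M$ and $\N$ be dual operator spaces. Neufang constructed an amplification
$\CB(\M)\to\CB(\M\bt\N)$ when both are von Neumann algebras or one of them has
property $S_\sigma$. We give an existence criterion for arbitrary pairs and show that an
amplification is always unique. Our main theorem states that $\N$ admits an amplification
for every $\M$ if and only if it has property $S_\sigma$. If it does not, then some
completely contractive projection, tensored with $\id_\N$, has \emph{no bounded extension at all}
to $\M\bt\N$. In the first variable, amplifications exist beyond property $S_\sigma$, but not
always: the von Neumann algebra of a countable residually finite group admits them for all $\N$
precisely when the group has the approximation property.

We further prove that a completely bounded map $\Phi$ on an \emph{arbitrary} von Neumann algebra
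is normal if and only if $\Phi\otimes\id$ commutes with $\id\otimes\Phi$. Finally, for every pair of
von Neumann algebras, we determine the maps $\Phi$ for which $\Phi\otimes\id$ commutes with all
$\id\otimes\Psi$.
\end{abstract}

\section{Introduction}

The purpose of this article is to determine how far Neufang's amplification theorem extends.
Let $\M$ and $\N$ be dual operator spaces. A normal completely bounded map $\Phi$ on $\M$ always
induces a normal map on the $w^*$-spatial tensor product $\M\bt\N$. If $\Phi$ is not normal,
extension by continuity is not available. Neufang proved in \cite{neu}, Thm.~3.1, that
Tomiyama's left slice maps $L_\tau$ nevertheless yield an amplification
$\chi:\CB(\M)\to\CB(\M\bt\N)$ through
\begin{equation}\label{slice}
\langle\chi(\Phi)(u),\rho\otimes\tau\rangle=\langle\Phi(L_\tau(u)),\rho\rangle
\qquad(\rho\in\M_*,\ \tau\in\N_*),
\end{equation}
provided the pair $(\M,\N)$ is \emph{admissible}. This means that both spaces are von Neumann
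algebras, or that one of them has Kraus's property $S_\sigma$. For related constructions on
Fubini products, see Hamana \cite{ham}.

The proof in \cite{neu} rests on the identity $(\M\bt\N)_*=\M_*\pt\N_*$. Since the validity of
this identity for all $\M$ characterizes property $S_\sigma$ of $\N$, it is suggested there that
the approach is best possible. However, the failure of the identity does not rule out an
amplification, whether given by (\ref{slice}) or by some other device. We know of no earlier
example of a pair without an amplification. Our results are the following.

\begin{itemize}
\item[(a)] For an arbitrary pair there is at most one amplification, and it exists exactly when
(\ref{slice}) leaves $\M\bt\N$ invariant. Besides the admissible pairs, this covers all pairs for
which the singular part of $\M^{**}$ has property $S_\sigma$ (Theorem \ref{crit}).

\item[(b)] In the second variable, property $S_\sigma$ is \emph{necessary}. This remains so if
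all the requirements on an amplification are dropped and one merely asks, for each $\Phi$
separately, for a bounded operator with the correct values on elementary tensors
(Theorem \ref{main}).

\item[(c)] Amplification may fail, in the same strong sense, even when $\M$ is a von Neumann
algebra. For a countable residually finite group $\Gamma$, the pair $(\VN(\Gamma),B(\Gamma))$ has
an amplification if and only if $\Gamma$ has the approximation property (Theorem \ref{group}).

\item[(d)] A completely bounded map $\Phi$ on any von Neumann algebra is normal if and only if
\[
(\Phi\otimes\id)(\id\otimes\Phi)=(\id\otimes\Phi)(\Phi\otimes\id)
\]
(Theorem \ref{self}). The characterization of normality in \cite{neu}, Thm.~5.4, uses commutation
with \emph{all} maps on a properly infinite algebra $\N$, and requires a set-theoretic hypothesis.
We also determine exactly the pairs of von Neumann algebras for which that characterization is
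valid (Theorem \ref{centre} and Corollary \ref{range}).
\end{itemize}

We do not know whether property $S_\sigma$ is necessary in the first variable for \emph{every}
von Neumann algebra; see Remark \ref{open}.

Let us indicate the ideas we borrow. Lemma \ref{retract} is the operator space form of a
construction of Johnson \cite{joh}. Lemma \ref{rigid}, the key to (b), is related to the
characterizations of the approximation property through norm-preserving extension operators due to
Lima, Nygaard and Oja (\cite{lo}, \cite{lno}). Those results are isometric, whereas we must handle
extensions of arbitrary norm. For (d) we adapt two classical arguments of Sierpi\'nski
(\cite{si1}, \cite{si2}) and James's triangular condition \cite{jam}. States that are additive up to
a given cardinal were studied by Blecher and Weaver \cite{bw}; see \cite{bl} for recent work on the
countably additive case.

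After the preliminaries, section \ref{exist} treats existence and uniqueness for a given pair.
Section \ref{constr} contains the main theorem and the construction behind it. The first variable
is discussed in section \ref{first}. Section \ref{normal}, on normality, depends only on the
preliminaries.

\section{Preliminaries and basic definitions}

For operator spaces we refer to \cite{er}. Every dual operator space $\M$ is assumed to be non-zero
and comes with a fixed predual $\M_*$. \emph{Normal} means $w^*$-$w^*$-continuous, and $\CB^\sigma$
stands for the normal completely bounded maps. The space $\CB(\M)$ is the dual of $\M\pt\M_*$.
Direct sums and products carry the $\ell_\infty$-norm, and $\odot$ is the algebraic tensor product.

By \cite{ru}, Prop.~3.3 (see also \cite{er}, \S7.2), the Fubini product of $\M$ and $\N$ is
\[
\F(\M,\N)=(\M_*\pt\N_*)^*=\CB(\N_*,\M).
\]
We regard $u\in\F(\M,\N)$ as the map $\tau\mapsto L_\tau(u)$ from $\N_*$ to $\M$. Then $\M\odot\N$
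consists of the maps of finite rank, and $\M\bt\N$ is its $w^*$-closure. Both products are
symmetric under the flip. On bounded sets, $w^*$-convergence may be tested on the functionals
$\rho\otimes\tau$.

The space $\N$ has \emph{property $S_\sigma$} if $\F(\M,\N)=\M\bt\N$ for all $\M$
(\cite{kr1}, \cite{kr2}). Commutative von Neumann algebras have this property (\cite{kr1},
Thm.~1.9). The equality $\F(\M,\N)=\M\bt\N$ also holds for any two von Neumann algebras
(\cite{er}, \S7.2), and hence for every admissible pair.

For $a\in\CB(\M,\M_1)$ we define
\[
a\otimes\id:\F(\M,\N)\longrightarrow\F(\M_1,\N),\qquad u\mapsto au:=a\circ u .
\]
If $a$ is normal, then so is $a\otimes\id$, and it therefore maps $\M\bt\N$ into $\M_1\bt\N$.
The maps $\id\otimes b$ are defined by symmetry. For normal $b$ we have
$(\id\otimes b)(u)=u\circ b_*$, so that $\id\otimes b$ commutes with every $a\otimes\id$.

In particular, arbitrary functionals $\varphi\in\M^*$ and $\psi\in\N^*$ give slice maps
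$R_\varphi:\F(\M,\N)\to\N$ and $L_\psi:\F(\M,\N)\to\M$, where
\[
\langle R_\varphi(u),\tau\rangle=\varphi(L_\tau(u)),\qquad
\langle L_\psi(u),\rho\rangle=\psi(R_\rho(u)).
\]
For $\Phi\in\CB(\M)$ and $\Psi\in\CB(\N)$, these satisfy
\begin{equation}\label{comp}
R_\rho\circ(\Phi\otimes\id)=R_{\rho\circ\Phi},\qquad
L_\tau\circ(\id\otimes\Psi)=L_{\tau\circ\Psi}.
\end{equation}

The first of the following two notions is that of \cite{neu}, Def.~2.2, now applied to
arbitrary pairs.

\begin{defi}\label{amp}
An \emph{amplification} for $(\M,\N)$ is a linear map $\chi:\CB(\M)\to\CB(\M\bt\N)$ with
$\chi(\Phi)(S\otimes T)=\Phi(S)\otimes T$ for all $\Phi$, $S$, $T$, which is
(i) completely isometric, (ii) multiplicative, (iii) $w^*$-$w^*$-continuous, and
(iv) takes normal maps to normal maps.

A single map $\Phi\in\CB(\M)$ \emph{extends along} $\N$ if there is a bounded linear operator
$\Theta$ on $\M\bt\N$ with $\Theta(S\otimes T)=\Phi(S)\otimes T$ for all $S\in\M$, $T\in\N$.
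\end{defi}

\section{Existence and uniqueness of the amplification}\label{exist}

Let $\iota:\M\to\M^{**}$ be the canonical embedding, and let $\pi:\M^{**}\to\M$ be the adjoint of
the inclusion $\M_*\subseteq\M^*$. We call the dual operator space $\M^s:=\ker\pi$ the
\emph{singular part} of $\M^{**}$.

\begin{theorem}\label{crit}
Let $\M$ and $\N$ be arbitrary dual operator spaces.
\begin{itemize}
\item[(1)] The pair $(\M,\N)$ has an amplification if and only if $\M\bt\N$ is invariant under
$\Phi\otimes\id$ for every $\Phi\in\CB(\M)$. The amplification is then unique and given by
(\ref{slice}).
\item[(2)] This is the case whenever $\F(\M,\N)=\M\bt\N$ or $\F(\M^s,\N)=\M^s\bt\N$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $\chi$ be an amplification, and fix a non-zero $m\in\M$. For $\varphi\in\M^*$, write
$\varphi m$ for the map $x\mapsto\varphi(x)m$. We claim that
\begin{equation}\label{rankone}
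\chi(\varphi m)(u)=m\otimes R_\varphi(u)\qquad(u\in\M\bt\N).
\end{equation}
If $\varphi$ is normal, both sides are normal in $u$, by (iv), and they agree on elementary tensors.
In general, Goldstine's theorem gives a bounded net $(\rho_i)$ in $\M_*$ converging to $\varphi$
pointwise on $\M$. Then $\rho_im\to\varphi m$ and $R_{\rho_i}(u)\to R_\varphi(u)$ in the
$w^*$-topologies, and (\ref{rankone}) follows from (iii).

For $\Phi\in\CB(\M)$ and $\rho\in\M_*$, property (ii) gives
$\chi(\rho m)\chi(\Phi)=\chi((\rho\circ\Phi)m)$. By (\ref{rankone}), this says that
$R_\rho(\chi(\Phi)(u))=R_{\rho\circ\Phi}(u)$, which is (\ref{slice}). So $\chi(\Phi)$ is the
restriction of $\Phi\otimes\id$. This proves both invariance and uniqueness.

Conversely, assume invariance, and let $\chi(\Phi)$ be this restriction. Being given by composition
of completely bounded maps, $\chi$ is multiplicative and completely contractive. Restricting to
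$\M\otimes T$ with $\|T\|=1$ shows that it is completely isometric. Property (iv) was noted in the
preceding section. Finally, the functionals $u\otimes(\rho\otimes\tau)$ span a dense subspace of the
predual of $\CB(\M\bt\N)$, and $\chi^*$ sends them to $L_\tau(u)\otimes\rho\in\M\pt\M_*$.
This gives (iii).

(2) In the first case invariance is trivial; this is the situation of \cite{neu}. Suppose that
$\F(\M^s,\N)=\M^s\bt\N$, and let $u\in\M\bt\N$. We show that $\iota u\in\M^{**}\bt\N$.

The normal map $\Pi=\pi\otimes\id:\F(\M^{**},\N)\to\F(\M,\N)$ is onto, because $\pi\iota=\id$.
Its kernel is
\[
\F(\M^s,\N)=\M^s\bt\N\subseteq\M^{**}\bt\N .
\]
Let $w$ be a normal functional on $\F(\M^{**},\N)$ which vanishes on $\M^{**}\bt\N$. By the closed
range theorem, $w=w'\circ\Pi$ with $w'$ normal. The functional $w'$ vanishes on
$\Pi(\M^{**}\odot\N)=\M\odot\N$, so $w(\iota u)=w'(u)=0$. Hence $\iota u\in\M^{**}\bt\N$.

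Now, for any $\Phi\in\CB(\M)$, the map $\pi\Phi^{**}$ is normal, and thus
$\Phi u=(\pi\Phi^{**})\iota u$ belongs to $\M\bt\N$.
\end{proof}

\begin{remark}
Uniqueness is obtained in \cite{neu}, Prop.~6.1, for an injective factor $\M$ and a von Neumann
algebra $\N$, without using multiplicativity. The use of rank one maps above is in the spirit of the
Ge--Kadison Lemma (cf.\ \cite{neu}, Prop.~6.2).
\end{remark}

\begin{example}\label{beyond}
Let $X$ be a reflexive Banach space without the approximation property \cite{enf}, with its minimal
operator space structure. Then $\F(X,X^*)$ is the space of all bounded operators on $X$, and by
Grothendieck's criterion the finite rank operators are not $w^*$-dense in it. Put
$\M=X\oplus\ell_\infty$. Then $\F(\M,X^*)\neq\M\bt X^*$, so that $(\M,X^*)$ is not admissible, and
$\M$ carries non-normal maps. But $\M^s=\ell_\infty^s$ is a commutative von Neumann algebra.
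Hence $(\M,\N)$ has an amplification for every $\N$.
\end{example}

\section{The main construction}\label{constr}

Our principal result shows that nothing like Example \ref{beyond} can occur in the second
variable, however much the notion of amplification is relaxed within the bounded linear setting.

\begin{theorem}\label{main}
For a dual operator space $\N$, the following are equivalent.
\begin{itemize}
\item[(1)] $\N$ has property $S_\sigma$.
\item[(2)] The pair $(\M,\N)$ has an amplification for every dual operator space $\M$.
\item[(3)] Every completely contractive projection on a dual operator space with separable predual
extends along $\N$.
\end{itemize}
\end{theorem}

Two lemmas are needed. The first one (cf.\ \cite{joh}) says that every dual operator space is a
retract of a space with property $S_\sigma$, as long as the retraction need not be normal.

\begin{lemma}\label{retract}
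For every dual operator space $V$, there are a dual operator space $\Pp$ with property $S_\sigma$
and complete contractions $j:V\to\Pp$, $Q:\Pp\to V$ such that $j$ is normal and $Qj=\id_V$.
If $V_*$ is separable, then $\Pp_*$ can be taken separable.
\end{lemma}

\begin{proof}
Choose an increasing net $(X_i)_{i\in I}$ of finite-dimensional subspaces of $V_*$ with dense union,
a sequence in the separable case. Let $\U$ be an ultrafilter on $I$ refining the order filter. Put
$\Pp=\prod_iX_i^*$ and
\[
j(v)=(v|_{X_i})_i,\qquad
\langle Q((f_i)_i),\rho\rangle=\lim_{i\to\U}f_i(\rho)\quad\Big(\rho\in\bigcup_iX_i\Big).
\]
Since $M_n(X_i^*)=\CB(X_i,M_n)$, both maps are complete contractions. Clearly $j$ is normal and
$Qj=\id_V$. If $u\in\F(\Pp,W)$, its truncations to finitely many coordinates have finite rank and
form a bounded net converging $w^*$ to $u$. So $\Pp$ has property $S_\sigma$.
\end{proof}

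An arbitrary extension in the sense of Definition \ref{amp} need not be compatible with slice maps.
The second lemma provides a space on which compatibility can be recovered by averaging.

\begin{lemma}\label{rigid}
For every dual operator space $V$, there is a dual operator space $\widetilde V$, with separable
predual if $V_*$ is separable, having the following property. Let $W$ be a dual operator space and
$u\in\F(V,W)$. Suppose that there is a bounded linear map
\[
E:\CB^\sigma(V,\widetilde V)\longrightarrow\widetilde V\bt W
\]
such that $E(a)=au$ whenever $a$ has finite rank. Then $u\in V\bt W$.
\end{lemma}

\begin{proof}
Fix a dense subset $\Delta$ of $\Ball(V_*)$, countable if $V_*$ is separable. For a non-empty finite
set $G\subseteq\Delta$, put $n=|G|$ and $\Omega=\{-1,1\}^n$, and give $\ell_1(\Omega)$ its minimal
operator space structure. Let $V_G$ consist of all
\[
\big((v_k)_{k=1}^n,(z_\rho)_{\rho\in G}\big)\in V^n\oplus\ell_1(\Omega)^G
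\]
such that
\begin{equation}\label{rel}
\langle v_k,\rho\rangle=\sum_{s\in\Omega}s_k\,z_\rho(s)\qquad(1\le k\le n,\ \rho\in G).
\end{equation}
This is a $w^*$-closed subspace. We set $\widetilde V=\prod_GV_G$. Its predual is separable if $V_*$ is.

Let $u$ and $E$ be as in the statement. The linear map
\[
D:\CB^\sigma(V,\widetilde V)\longrightarrow\F(\widetilde V,W),\qquad D(a)=au-E(a),
\]
is bounded, say of norm $C$, and vanishes on the maps of finite rank.

Fix $G$. Denote by $p_k:\widetilde V\to V$ and $r_\rho:\widetilde V\to\ell_1(\Omega)$ the coordinates
of the $G$th component; they are normal complete contractions. For $s\in\Omega$, let $e_s$ be the
corresponding unit vector of $\ell_1(\Omega)$, and define
\[
a_s:V\longrightarrow V_G\subseteq\widetilde V,\qquad
a_s(v)=\big((s_kv)_{k},(\langle v,\rho\rangle e_s)_{\rho}\big).
\]
Relation (\ref{rel}) holds for $a_s(v)$, and $a_s$ is a normal complete contraction. So is
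$b_k:=2^{-n}\sum_ss_ka_s$, and we have $p_lb_k=\delta_{kl}\,\id_V$. Consequently,
\[
p_l\Big(a_s-\sum_ks_kb_k\Big)=0\qquad(1\le l\le n).
\]
Thus $a_s-\sum_ks_kb_k$ takes its values in the finite-dimensional space $\ell_1(\Omega)^G$, and is
annihilated by $D$. Writing $d_k=D(b_k)$, we obtain
\begin{equation}\label{signs}
\Big\|\sum_{k=1}^ns_kd_k\Big\|=\|D(a_s)\|\le C\qquad(s\in\Omega).
\end{equation}

Now put
\[
u_G=\frac1n\sum_{k=1}^np_kd_k\in\F(V,W).
\]
Then $\|u_G\|\le C$. Since $p_kb_k=\id_V$ and $p_k$ is normal,
\begin{equation}\label{diff}
u-u_G=\frac1n\sum_{k=1}^np_kE(b_k)\in V\bt W .
\end{equation}

We estimate the slices of $u_G$. Let $\rho\in G$ and $\tau\in\Ball(W_*)$, and set
$f_k=r_\rho(d_k(\tau))\in\ell_1(\Omega)$. By (\ref{signs}), $\|\sum_kt_kf_k\|_1\le C$ for all
$t\in\Omega$. Using (\ref{rel}), the Cauchy--Schwarz inequality and Khintchine's inequality, in this
order, we get
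\begin{align*}
|\langle u_G,\rho\otimes\tau\rangle|
&=\frac1n\Big|\sum_{k=1}^n\sum_{s\in\Omega}s_kf_k(s)\Big|
\le\frac1{\sqrt n}\sum_{s\in\Omega}\Big(\sum_{k=1}^n|f_k(s)|^2\Big)^{1/2}\\
&\le\sqrt{\frac3n}\;2^{-n}\sum_{t\in\Omega}\Big\|\sum_{k=1}^nt_kf_k\Big\|_1
\le C\sqrt{\frac3n}.
\end{align*}
As $G$ increases, $n$ tends to infinity, and $G$ eventually contains any given $\rho\in\Delta$.
Hence the bounded net $(u_G)$ converges $w^*$ to $0$, and (\ref{diff}) yields $u\in V\bt W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(2) is Neufang's theorem (or Theorem \ref{crit}), and
(2)$\Rightarrow$(3) is trivial.

Suppose that $\N$ fails property $S_\sigma$. Then there are an operator space $X$ and a non-zero
$z\in X\pt\N_*$ annihilated by $X^*\odot\N$. Write $z$ as an absolutely convergent series of
algebraic tensors. The projective norm of an algebraic tensor is an infimum over representations
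involving finitely many elements. Hence the series converges absolutely in $X_0\pt\N_*$ for some
separable closed subspace $X_0\subseteq X$. Its sum there is non-zero, since it is mapped to $z$, and
by the Hahn--Banach theorem it is annihilated by $X_0^*\odot\N$. So $V:=X_0^*$ has separable predual,
and there exists
\[
u\in\F(V,\N)\setminus V\bt\N .
\]

Take $\widetilde V$ from Lemma \ref{rigid}, and apply Lemma \ref{retract} to $\widetilde V$ to obtain
$\Pp$, $j$ and $Q$. The space $\M=\Pp\oplus\widetilde V$ has separable predual, and
\[
\Phi(x,y)=(x,Qx)
\]
is a completely contractive projection on it. Assume that $\Phi$ extends along $\N$, by means of an
operator $\Theta$. Let $i:\Pp\to\M$ and $q:\M\to\widetilde V$ be the canonical normal maps.

For $a\in\CB^\sigma(V,\widetilde V)$, we have $jau\in\F(\Pp,\N)=\Pp\bt\N$. Therefore
\[
E(a):=q\,\Theta(ijau)
\]
defines a bounded linear map into $\widetilde V\bt\N$. If $a$ has finite rank, then
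$ijau\in\M\odot\N$, and
\[
E(a)=q\Phi ijau=Qjau=au .
\]
Lemma \ref{rigid} now gives $u\in V\bt\N$, a contradiction. So (3) fails.
\end{proof}

\begin{remark}
Take the product of a set of representatives of all the projections in (3). If it extends along
$\N$, then so does each factor, by compression. Hence there is a \emph{single} completely contractive
projection which extends along a dual operator space if and only if that space has property $S_\sigma$.
\end{remark}

\section{Discussion of the first variable}\label{first}

By Example \ref{beyond}, an amplification may exist although $\F(\M,\N)\ne\M\bt\N$. This phenomenon
never survives the addition of a suitable direct summand.

\begin{prop}\label{stable}
We have $\F(\M,\N)=\M\bt\N$ if and only if $(\Pp\oplus\M,\N)$ has an amplification for every $\Pp$
with property $S_\sigma$.
\end{prop}

\begin{proof}
Both products distribute over finite direct sums, so necessity follows from Theorem \ref{crit}.
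For the converse, take $\Pp$, $j$, $Q$ from Lemma \ref{retract} with $V=\M$, and put
$\Phi(x,y)=(x,Qx)$. If $u\in\F(\M,\N)$, then $(ju,0)\in(\Pp\oplus\M)\bt\N$. By Theorem \ref{crit},
its image $(ju,u)$ under $\Phi\otimes\id$ lies in the same space. Hence $u\in\M\bt\N$.
\end{proof}

Next we observe that, in the first variable too, extendability along all spaces is no weaker than
the validity of the slice map formula.

\begin{prop}\label{weak}
Let $\widetilde\N$ be associated with $\N$ as in Lemma \ref{rigid}. If $\Phi\in\CB(\M)$ extends along
$\widetilde\N$, then $\Phi\otimes\id$ leaves $\M\bt\N$ invariant.
\end{prop}

\begin{proof}
Let $\Theta$ be an extension, let $u\in\M\bt\N$, and put $u'=(\Phi\otimes\id)(u)$. Define
\[
E:\CB^\sigma(\N,\widetilde\N)\longrightarrow\M\bt\widetilde\N,\qquad
E(a)=\Theta\big((\id\otimes a)(u)\big).
\]
If $a$ has finite rank, then $(\id\otimes a)(u)$ is an algebraic tensor, and so
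\[
E(a)=(\Phi\otimes\id)(\id\otimes a)(u)=(\id\otimes a)(u').
\]
Lemma \ref{rigid}, with the two factors interchanged, gives $u'\in\M\bt\N$.
\end{proof}

One might still hope for an amplification whenever $\M$ is a von Neumann algebra. We shall see that
this is false. Let $\Gamma$ be a countable discrete group, $\lambda:C^*(\Gamma)\to\VN(\Gamma)$ its
regular representation, and $\mathrm{tr}$ the canonical trace on $\VN(\Gamma)$. The
Fourier--Stieltjes algebra $B(\Gamma)=C^*(\Gamma)^*$ is a dual operator space with separable predual.

The group has Kirchberg's \emph{factorization property} if there are unital completely positive maps
$\theta_n:C^*(\Gamma)\to M_{k(n)}$ which are asymptotically multiplicative in the normalized
Hilbert--Schmidt norms and satisfy $\mathrm{tr}_{k(n)}\circ\theta_n\to\mathrm{tr}\circ\lambda$
pointwise (\cite{bo}, \S\S6.2, 6.4). Residually finite groups have this property, as one sees from
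the regular representations of their finite quotients.

The space $M_0A(\Gamma)$ of Herz--Schur multipliers consists of the functions $f$ admitting a
representation $f(st^{-1})=\langle\xi_t,\eta_s\rangle$ by bounded families in a Hilbert space. Its
norm is the infimum of $\sup_t\|\xi_t\|\,\sup_s\|\eta_s\|$, and it is the dual of the closed linear
span of the point evaluations. Following Haagerup and Kraus \cite{hk}, $\Gamma$ has the
\emph{approximation property} (AP) if the constant $1$ lies in the $w^*$-closure of the Fourier
algebra $A(\Gamma)$ in $M_0A(\Gamma)$. By \cite{hk}, Thm.~2.1, this holds if and only if
$\VN(\Gamma)$ has property $S_\sigma$.

\begin{theorem}\label{group}
For a countable group $\Gamma$ with the factorization property, the following are equivalent.
\begin{itemize}
\item[(1)] $\Gamma$ has the AP.
\item[(2)] $(\VN(\Gamma),\N)$ has an amplification for every dual operator space $\N$.
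\item[(3)] $(\VN(\Gamma),B(\Gamma))$ has an amplification.
\item[(4)] Every unital completely positive map on $\VN(\Gamma)$ extends along every dual operator
space with separable predual.
\end{itemize}
In particular, all these statements fail for $\Gamma=\mathrm{SL}_3(\mathbb Z)$.
\end{theorem}

\begin{proof}
Statement (1) implies (2) by Theorem \ref{crit}, and (2) trivially implies (3) and (4). Write
$\M=\VN(\Gamma)$ and $\N=B(\Gamma)$, so that $\F(\M,\N)=\CB(C^*(\Gamma),\M)$. By Theorem \ref{crit}
and Proposition \ref{weak}, each of (3) and (4) implies:
\begin{itemize}
\item[$(*)$] $\M\bt\N$ is invariant under $\Phi\otimes\id$ for all unital completely positive $\Phi$.
\end{itemize}
We deduce (1) from $(*)$. Amenable groups have the AP, so we may assume that $\Gamma$ is not amenable.

We first show that $\lambda\in\M\bt\N$. Put $\mathcal B=\prod_nM_{k(n)}$ and
$\theta=(\theta_n):C^*(\Gamma)\to\mathcal B$. The composition of $\theta$ with the quotient map onto
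a tracial ultraproduct, along a free ultrafilter, is a ${}^*$-homomorphism inducing the trace
$\mathrm{tr}\circ\lambda$. Its range therefore generates a copy of $\M$. Applying the
trace-preserving conditional expectation onto this copy, we obtain a unital completely positive map
\[
\Phi_0:\mathcal B\longrightarrow\M\qquad\text{with}\qquad\Phi_0\theta=\lambda .
\]

The finite von Neumann algebra $\M$ is not injective, so it has a summand of type $\mathrm{II}_1$.
In this summand, choose a sequence of non-zero orthogonal projections and divide the $n$th one into
$k(n)$ equivalent parts. This gives a normal injective ${}^*$-homomorphism $\gamma:\mathcal B\to\M$.
Since $\mathcal B$ is injective, there is a unital completely positive map $\Phi_1:\M\to\mathcal B$
with $\Phi_1\gamma=\id$. The map $u=\gamma\theta$ is the bounded $w^*$-limit of the finite rank maps
$\gamma\circ(\theta_1,\dots,\theta_n,0,\dots)$, and so it lies in $\M\bt\N$. By $(*)$,
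\[
\lambda=\Phi_0\Phi_1u\in\M\bt\N .
\]

For $T\in\CB(C^*(\Gamma),\M)$, define a function on $\Gamma$ by
$\Lambda(T)(g)=\mathrm{tr}(T(g)\lambda(g)^*)$. Write $T=v^*\sigma(\cdot)w$, with a representation
$\sigma$ and $\|v\|\,\|w\|=\|T\|_{\mathrm{cb}}$. Then
\[
\Lambda(T)(st^{-1})=\langle T(st^{-1})\delta_t,\delta_s\rangle
=\langle\sigma(t^{-1})w\delta_t,\sigma(s^{-1})v\delta_s\rangle .
\]
Thus $\Lambda$ is a contraction from $\F(\M,\N)$ to $M_0A(\Gamma)$. It is normal, because its
composition with each point evaluation is normal.

For an elementary tensor $T=x\otimes b$, we have $\Lambda(T)(g)=b(g)\,\mathrm{tr}(x\lambda(g)^*)$,
which belongs to $\ell_2(\Gamma)\subseteq A(\Gamma)$. Hence $1=\Lambda(\lambda)$ lies in the
$w^*$-closure of $A(\Gamma)$, and (1) follows.

Finally, $\mathrm{SL}_3(\mathbb Z)$ is residually finite, and it fails the AP by the theorem of
Lafforgue and de la Salle \cite{ls}.
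\end{proof}

\begin{remark}\label{open}
We have not been able to decide whether every von Neumann algebra $\M$ which has an amplification for
all $\N$ must have property $S_\sigma$. The proof above relies on a map from a product of matrix
algebras into $\M$ which is not a $w^*$-limit of finite rank maps, and we see no way of producing one
in general.
\end{remark}

\section{Algebraic characterizations of normality}\label{normal}

Throughout this section, $\M$ and $\N$ are von Neumann algebras. We say that $\Phi\in\CB(\M)$ and
$\Psi\in\CB(\N)$ are \emph{interchangeable} if
\[
(\Phi\otimes\id_\N)(\id_\M\otimes\Psi)=(\id_\M\otimes\Psi)(\Phi\otimes\id_\N)
\qquad\text{on }\M\bt\N .
\]
This holds whenever one of the two maps is normal (\cite{neu}, Thm.~5.1).

Our set-theoretic terminology is that of \cite{bw}. A cardinal is \emph{Ulam real-valued measurable}
if its power set carries a countably additive probability measure vanishing on singletons. (These
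cardinals are called measurable in \cite{neu}.) An uncountable cardinal $\kappa$ is \emph{measurable}
if it carries a free $\kappa$-complete ultrafilter, i.e., one closed under intersections of fewer than
$\kappa$ sets. Measurable cardinals are Ulam real-valued measurable and strongly inaccessible
(\cite{jech}, Ch.~10). As in \cite{neu}, $\dec(\M)$ is the supremum of the cardinalities of orthogonal
families of non-zero projections in $\M$.

\begin{theorem}\label{self}
Let $\Phi\in\CB(\M)$ and $\Psi\in\CB(\N)$.
\begin{itemize}
\item[(1)] The map $\Phi$ is normal if and only if it is interchangeable with itself.
\item[(2)] Suppose that neither $\dec(\M)$ nor $\dec(\N)$ is Ulam real-valued measurable. Then $\Phi$
and $\Psi$ are interchangeable if and only if one of them is normal.
\end{itemize}
\end{theorem}

The hypothesis of (2) follows from the cardinality assumption in \cite{neu}, Thm.~5.4. So in that
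theorem any infinite-dimensional $\N$, and any single non-normal $\Psi$, will do.

To prepare for the proof, we reduce the question to functionals. For $\varphi\in\M^*$ and
$\psi\in\N^*$, consider the following functional on $\M\bt\N$:
\[
[\varphi,\psi]:=\varphi\circ L_\psi-\psi\circ R_\varphi .
\]
The bracket is bilinear and vanishes if one entry is normal. By (\ref{comp}), $\Phi$ and $\Psi$ are
interchangeable if and only if
\begin{equation}\label{scalar}
[\rho\circ\Phi,\tau\circ\Psi]=0\qquad(\rho\in\M_*,\ \tau\in\N_*).
\end{equation}
If $a:\M_0\to\M$ and $b:\N_0\to\N$ are normal ${}^*$-homomorphisms, then
$L_\psi\circ(a\otimes b)=a\circ L_{\psi\circ b}$ and
$R_\varphi\circ(a\otimes b)=b\circ R_{\varphi\circ a}$. Therefore
\begin{equation}\label{natural}
[\varphi,\psi]\circ(a\otimes b)=[\varphi\circ a,\psi\circ b].
\end{equation}

\begin{defi}
For $\varphi\in\M^*$, let $\add(\varphi)$ be the least cardinality of an orthogonal family of
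projections $(p_i)$ with $\varphi(\sum_ip_i)\ne\sum_i\varphi(p_i)$. If there is no such family, put
$\add(\varphi)=\infty$, a symbol larger than all cardinals. For $\Phi\in\CB(\M)$, let
$\add(\Phi)=\min_{\rho\in\M_*}\add(\rho\circ\Phi)$.
\end{defi}

A bounded functional is normal if and only if it is completely additive (\cite{tak}, Cor.~III.3.11).
So $\Phi$ is normal if and only if $\add(\Phi)=\infty$.

Suppose that $\add(\varphi)=\kappa<\infty$. Then $\kappa$ is infinite. A witnessing family
$(p_\alpha)_{\alpha<\kappa}$ of non-zero projections defines a normal ${}^*$-homomorphism
$a:\ell_\infty(\kappa)\to\M$. Put
\[
\mu_\varphi(f)=\varphi(a(f))-\sum_{\alpha<\kappa}f(\alpha)\varphi(p_\alpha)
\qquad(f\in\ell_\infty(\kappa)).
\]
This functional differs from $\varphi\circ a$ by a normal one, and $\mu_\varphi(1)\ne0$. As a set
function, it vanishes on singletons and is additive on disjoint families of fewer than $\kappa$ sets.
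It therefore annihilates every function whose support has cardinality less than $\kappa$.

\begin{prop}\label{triangle}
If $\add(\varphi)=\add(\psi)<\infty$, then $[\varphi,\psi]\neq0$.
\end{prop}

\begin{proof}
Let $\kappa$ be the common value. By (\ref{natural}), it suffices to show that
$[\mu_\varphi,\mu_\psi]\ne0$. As in Sierpi\'nski's example \cite{si1}, let
$u\in\ell_\infty(\kappa\times\kappa)$ be the indicator function of
$\{(\alpha,\beta):\alpha\le\beta\}$. Proper initial segments of $\kappa$ have cardinality less than
$\kappa$, so that
\[
L_{\mu_\psi}(u)(\alpha)=\mu_\psi(1_{[\alpha,\kappa)})=\mu_\psi(1),\qquad
R_{\mu_\varphi}(u)(\beta)=\mu_\varphi(1_{[0,\beta]})=0 .
\]
Hence $[\mu_\varphi,\mu_\psi](u)=\mu_\varphi(1)\,\mu_\psi(1)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{self}]
(1) If $\Phi$ is not normal, choose $\rho\in\M_*$ such that $\varphi=\rho\circ\Phi$ is not normal.
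Then $[\varphi,\varphi]\ne0$ by Proposition \ref{triangle}, so (\ref{scalar}) fails.

(2) Suppose that some $\varphi\in\M^*$ satisfies $\aleph_0<\add(\varphi)<\infty$. Then $\mu_\varphi$ is
a non-zero countably additive complex measure on the power set of $\add(\varphi)\le\dec(\M)$,
vanishing on singletons. Its normalized variation makes $\dec(\M)$ Ulam real-valued measurable,
contrary to the hypothesis. Thus every non-normal functional on $\M$, and likewise on $\N$, has
additivity $\aleph_0$. Now apply Proposition \ref{triangle} and (\ref{scalar}).
\end{proof}

It remains to describe, for an arbitrary pair, the maps which are interchangeable with all of
$\CB(\N)$. In the analogy with Arens products drawn at the end of \cite{neu}, \S5, these form the
topological centre.

\begin{defi}
A \emph{triangular system of length} $\kappa$ in $\N$ consists of bounded families
$(y_\alpha)_{\alpha<\kappa}$ in $\N$ and $(\psi_\beta)_{\beta<\kappa}$ in $\N^*$ such that
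$\psi_\beta(y_\alpha)=1$ for $\beta\le\alpha$, and $\psi_\beta(y_\alpha)=0$ for $\beta>\alpha$.

If $\N$ is infinite-dimensional, let $\kappa(\N)$ be the least measurable cardinal which is not the
length of a triangular system in $\N$, or $\infty$ if there is none. If $\N$ is finite-dimensional,
put $\kappa(\N)=\aleph_0$.
\end{defi}

An orthogonal family $(q_\alpha)_{\alpha<\kappa}$ of non-zero projections yields a triangular system
of length $\kappa$: take $y_\alpha=\sum_{\beta\le\alpha}q_\beta$, and states $\psi_\beta$ with
$\psi_\beta(q_\beta)=1$. On the other hand, no triangular system is longer than the cardinality of
$\N$. Thus, for an infinite set $I$, both $\kappa(\ell_\infty(I))$ and
$\kappa(\mathcal B(\ell_2(I)))$ equal the least measurable cardinal greater than $|I|$, if one exists.

\begin{theorem}\label{centre}
Let $\M$ and $\N$ be arbitrary von Neumann algebras. A map $\Phi\in\CB(\M)$ is interchangeable with
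every $\Psi\in\CB(\N)$ if and only if $\add(\Phi)\ge\kappa(\N)$.
\end{theorem}

\begin{proof}
If $\N$ is finite-dimensional, both conditions always hold. So let $\N$ be infinite-dimensional.
Every $\psi\in\N^*$ has the form $\tau\circ\Psi$ with $\Psi$ of rank one. By (\ref{scalar}), we
therefore have to show, for $\varphi\in\M^*$, that
\[
[\varphi,\psi]=0\ \text{ for all }\psi\in\N^*
\quad\Longleftrightarrow\quad\add(\varphi)\ge\kappa(\N).
\]

($\Rightarrow$) We may assume that $\kappa:=\add(\varphi)<\infty$. We show that $\kappa$ is measurable
and is not the length of a triangular system.

Choose a sequence of non-zero orthogonal projections $q_n\in\N$, states $\omega_n$ with
$\omega_n(q_n)=1$, and a free ultrafilter $\mathfrak F$ on $\mathbb N$. The state
$\psi_0=\lim_{\mathfrak F}\omega_n$ has additivity $\aleph_0$, so $\kappa>\aleph_0$ by
Proposition \ref{triangle}. Hence $\mu=\mu_\varphi$ is a countably additive complex measure on the
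power set of $\kappa$. Let $\nu$ be its normalized variation. Singletons are $\nu$-null, and so are
unions of fewer than $\kappa$ null sets.

By (\ref{natural}), $[\mu,\psi]=0$ for all $\psi\in\N^*$. The elements of $\ell_\infty(\kappa)\bt\N$
are the bounded families $(y_\alpha)$ in $\N$, and $\nu=h\mu$ for some bounded function $h$.
Applying $[\mu,\psi]$ to the family $(h(\alpha)y_\alpha)$, we find that
\begin{equation}\label{pettis}
\psi\Big(\int y_\alpha\,d\nu(\alpha)\Big)=\int\psi(y_\alpha)\,d\nu(\alpha)\qquad(\psi\in\N^*),
\end{equation}
where the integral on the left is a $w^*$-integral.

We claim that $\nu$ has an atom. (The argument is a form of the non-measurability of ultrafilters
\cite{si2}.) Otherwise, repeated halving produces an orthonormal sequence $(r_n)$ of $\pm1$-valued
functions in $L_2(\nu)$. Put
\[
g(\alpha)=\lim_{n\to\mathfrak F}r_n(\alpha),\qquad y_\alpha=g(\alpha)\sum_nr_n(\alpha)q_n .
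\]
The function $g$ is measurable, since $\nu$ is defined on all subsets. We have
$\psi_0(y_\alpha)=g(\alpha)^2=1$ for all $\alpha$. But $\int y_\alpha\,d\nu=\sum_nc_nq_n$, where
$c_n=\int gr_n\,d\nu\to0$ by Bessel's inequality, and $\psi_0$ vanishes on this element. This
contradicts (\ref{pettis}).

Let $A$ be an atom. Then $\U=\{B\subseteq\kappa:\nu(A\setminus B)=0\}$ is a free $\kappa$-complete
ultrafilter, so $\kappa$ is measurable. Moreover, (\ref{pettis}) applied to $(1_A(\alpha)y_\alpha)$
shows that every bounded family in $\N$ converges \emph{weakly} along $\U$.

Suppose that $(y_\alpha)$, $(\psi_\beta)$ were a triangular system of length $\kappa$, and let $y$ be
the weak limit of $(y_\alpha)$ along $\U$. Then $\psi_\beta(y)=1$ for all $\beta$. However, $y$ lies in
the norm closed linear span of the $y_\alpha$, hence in that of countably many of them. As $\kappa$ is
regular and uncountable, $\psi_\beta(y)=0$ for large $\beta$. This contradiction shows that
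$\kappa\ge\kappa(\N)$.

($\Leftarrow$) If $\kappa(\N)=\infty$, then $\varphi$ is normal and there is nothing to prove.
Otherwise $\kappa:=\kappa(\N)$ is strongly inaccessible.

Let $S\subseteq\M$ with $|S|<\kappa$. The von Neumann algebra generated by $S$ has a $w^*$-dense subset
of cardinality at most $\delta=|S|+\aleph_0$. Being a Hausdorff space, it has at most
$2^{2^\delta}<\kappa$ elements. So $\varphi$ is completely additive, and hence normal, on this
subalgebra (cf.\ \cite{bw}, Prop.~2.2). Consequently, there is $\rho_S\in\M_*$ which agrees with
$\varphi$ on $S$ and satisfies $\|\rho_S\|\le2\|\varphi\|$.

Assume that $[\varphi,\psi](u)=1$ for some $\psi\in\N^*$ and $u\in\M\bt\N$. Given $G\subseteq\N_*$ with
$|G|<\kappa$, put
\[
S=\{L_\psi(u)\}\cup\{L_\tau(u):\tau\in G\},\qquad y_G=R_{\rho_S}(u)-R_\varphi(u).
\]
Then $\|y_G\|\le3\|\varphi\|\,\|u\|$, and
\begin{align*}
\langle y_G,\tau\rangle&=(\rho_S-\varphi)(L_\tau(u))=0\qquad(\tau\in G),\\
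\psi(y_G)&=\rho_S(L_\psi(u))-\psi(R_\varphi(u))=[\varphi,\psi](u)=1 .
\end{align*}

By recursion on $\beta<\kappa$, choose increasing sets $G_\beta\subseteq\Ball(\N_*)$ with
$|G_\beta|\le|\beta|+\aleph_0$, and elements $y_\beta=y_{G_\beta}$, such that $G_\beta$ norms
$Y_\beta=\mathrm{span}\{y_\alpha:\alpha<\beta\}$. For $y\in Y_\beta$ and $z$ in the annihilator
$G_\beta^\perp\subseteq\N$, we have $\|y\|\le\|y+z\|$, and hence $\|z\|\le2\|y+z\|$. Thus
$y+z\mapsto\psi(z)$ is a well-defined functional of norm at most $2\|\psi\|$. Let $\psi_\beta\in\N^*$
be a norm-preserving extension of it.

For $\alpha<\beta$ we have $\psi_\beta(y_\alpha)=0$. For $\alpha\ge\beta$ we have
$y_\alpha\in G_\beta^\perp$, so that $\psi_\beta(y_\alpha)=1$. We have constructed a triangular system
of length $\kappa(\N)$, which is impossible.
\end{proof}

\begin{cor}\label{range}
The following are equivalent.
\begin{itemize}
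\item[(1)] Every $\Phi\in\CB(\M)$ which is interchangeable with all $\Psi\in\CB(\N)$ is normal.
\item[(2)] Every orthogonal family of non-zero projections in $\M$ has cardinality less than
$\kappa(\N)$.
\end{itemize}
In particular, (1) holds for all infinite-dimensional $\N$ if and only if no such family has measurable
cardinality.
\end{cor}

\begin{proof}
Under (2), the inequality $\add(\Phi)\ge\kappa(\N)$ forces $\add(\Phi)=\infty$, so (1) follows from
Theorem \ref{centre}.

If (2) fails, let $(p_\alpha)_{\alpha<\kappa}$ be such a family, with $\kappa=\kappa(\N)$. Choose normal
states $\omega_\alpha$ with $\omega_\alpha(p_\alpha)=1$, and a free $\kappa$-complete ultrafilter $\U$ on
$\kappa$. The state $\varphi=\lim_\U\omega_\alpha$ is not normal (cf.\ \cite{bw}). We claim that
$\add(\varphi)\ge\kappa$. This is trivial for $\kappa=\aleph_0$. For uncountable $\kappa$, the set
$\{\alpha:\omega_\alpha(x)=\varphi(x)\}$ belongs to $\U$ for each $x\in\M$. Hence, on any set of fewer
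than $\kappa$ elements, $\varphi$ coincides with some $\omega_\alpha$, and the claim follows.
By Theorem \ref{centre}, the map $\Phi=\varphi(\cdot)1$ violates (1).

For the last assertion, note that among infinite-dimensional algebras the smallest value of
$\kappa(\N)$ is $\kappa(\ell_\infty)$. This is the least measurable cardinal, or $\infty$ if none exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl} D.~P.~Blecher and L.~E.~Labuschagne, \emph{Quantum integrals}, preprint (2026),
arXiv:2610.06771.

\bibitem{bw} D.~P.~Blecher and N.~Weaver, \emph{Quantum measurable cardinals}, J. Funct. Anal. 273
(2017), 1870--1890; arXiv:1607.08505.

\bibitem{bo} N.~P.~Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations},
Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{er} E.~G.~Effros and Z.-J.~Ruan, \emph{Operator spaces}, Oxford University Press, 2000.

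\bibitem{enf} P.~Enflo, \emph{A counterexample to the approximation problem in Banach spaces},
Acta Math. 130 (1973), 309--317.

\bibitem{hk} U.~Haagerup and J.~Kraus, \emph{Approximation properties for group $C^*$-algebras and group
von Neumann algebras}, Trans. Amer. Math. Soc. 344 (1994), 667--699.

\bibitem{ham} M.~Hamana, \emph{Tensor products for monotone complete $C^*$-algebras, I}, Japan. J. Math.
8 (1982), 259--283.

\bibitem{jam} R.~C.~James, \emph{Weak compactness and reflexivity}, Israel J. Math. 2 (1964), 101--119.

\bibitem{jech} T.~Jech, \emph{Set theory}, 3rd edition, Springer, 2003.

\bibitem{joh} W.~B.~Johnson, \emph{A complementary universal conjugate Banach space and its relation to
the approximation problem}, Israel J. Math. 13 (1972), 301--310.

\bibitem{kr1} J.~Kraus, \emph{The slice map problem for $\sigma$-weakly closed subspaces of von Neumann
algebras}, Trans. Amer. Math. Soc. 279 (1983), 357--376.

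\bibitem{kr2} J.~Kraus, \emph{The slice map problem and approximation properties}, J. Funct. Anal. 102
(1991), 116--155.

\bibitem{ls} V.~Lafforgue and M.~de la Salle, \emph{Noncommutative $L^p$-spaces without the completely
bounded approximation property}, Duke Math. J. 160 (2011), 71--116.

\bibitem{lno} \AA.~Lima, O.~Nygaard and E.~Oja, \emph{Isometric factorization of weakly compact operators
and the approximation property}, Israel J. Math. 119 (2000), 325--348.

\bibitem{lo} \AA.~Lima and E.~Oja, \emph{Ideals of finite rank operators, intersection properties of
balls, and the approximation property}, Studia Math. 133 (1999), 175--186.

\bibitem{neu} M.~Neufang, \emph{Amplification of completely bounded operators and Tomiyama's slice maps},
J. Funct. Anal. 207 (2004), 300--329. Statements are numbered as in arXiv:math/0201078.

\bibitem{ru} Z.-J.~Ruan, \emph{On the predual of dual algebras}, J. Operator Theory 27 (1992), 179--192.

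\bibitem{si1} W.~Sierpi\'nski, \emph{Sur les rapports entre l'existence des int\'egrales
$\int_0^1f(x,y)dx$, $\int_0^1f(x,y)dy$ et $\int_0^1dx\int_0^1f(x,y)dy$}, Fund. Math. 1 (1920), 142--147.

\bibitem{si2} W.~Sierpi\'nski, \emph{Fonctions additives non compl\`etement additives et fonctions non
mesurables}, Fund. Math. 30 (1938), 96--99.

\bibitem{tak} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
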